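# Simultaneous Geometric Embedding of Two Graphs Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simultaneous representation realizes several graphs so that a shared vertex gets the same geometric object in all of them. One of the first problems of this kind is *simultaneous geometric embedding*, which asks for one placement of the vertices that gives each input graph a planar straight-line drawing. For two graphs the problem has been known to be NP-hard since 2007, but completeness for the existential theory of the reals was known only for 31 or more graphs.

We prove that it is ∃ℝ-complete for two graphs. This holds even if both are triangulations and a simultaneous drawing with curved edges is supplied. The problem is therefore not in NP unless NP = ∃ℝ. Moreover, two graphs can require coordinates with superpolynomially many bits. The same construction shows that recognizing multigraphs of geometric thickness at most $t$ is ∃ℝ-complete for every fixed $t\ge2$, where the best previous bound was $t=30$.

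## 1 Introduction

A *straight-line drawing* of a graph places its vertices at distinct points of the plane and draws each edge as a segment. Given graphs $G_1,\dots,G_k$ on a common vertex set, a *simultaneous geometric embedding* (SGE) is a placement under which each $G_i$ is drawn without crossings. Edges of different graphs may cross.

Brass et al. [3] introduced this notion to display several relations on the same objects, for instance consecutive states of a changing network. If edges may be curves, with one common curve for each shared edge, one obtains a *simultaneous embedding with fixed edges* (SEFE). The survey of Bläsius, Kobourov and Rutter [2] covers both variants.

Jampani and Lubiw [10] carried the idea over to intersection graphs. Rutter, Strash, Stumpf and Vollmer [14] studied proper and unit interval graphs in the *sunflower case*, where any two input graphs share the same subgraph. They found that the step from a combinatorial to a metric representation is governed by a single kind of obstruction: a simultaneous ordering can be realized with unit intervals exactly if it has no chain-bar conflict. This gives a polynomial-time algorithm. Their main open question, the sunflower case for general interval graphs, was later solved in linear time by Rutter and Stumpf [15]. We study the corresponding step in the plane, from curves to straight segments, in the smallest sunflower case of two graphs.

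Straightness is a real restriction here, since a tree and a path need not have an SGE [1]. Estrella-Balderrama et al. [6] showed that deciding whether two graphs have an SGE is NP-hard, and they left membership in NP open. With an unbounded number of graphs the problem is complete for ∃ℝ, the class of problems that reduce to solving polynomial inequalities over the reals. This follows from work of Kynčl [11], and Cardinal and Kusters [4] gave a direct proof. Schaefer [17] obtained completeness for 240 graphs, and Förster et al. [7] for 31 graphs, which may even be edge-disjoint. To our knowledge, the complexity for $2\le k\le30$ has remained open.

If the division of the edges into planar layers is not prescribed, one arrives at *geometric thickness*. Durocher, Gethner and Mondal [5] proved that recognizing geometric thickness two is NP-hard. Förster et al. [7] proved ∃ℝ-completeness for multigraphs and thickness 30.

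**Our Results.** We show that deciding the existence of an SGE is ∃ℝ-complete for two graphs, and hence for every fixed $k\ge2$ (Theorem 12). Our instances are pairs of triangulations that always have a SEFE, so the hardness comes from straightness alone. Some of these pairs, on $N$ vertices, need a grid of side length $2^{2^{\Omega(\sqrt N)}}$ (Corollary 13). Cardinal and Kusters [4] obtained a doubly exponential bound using a growing number of graphs. Finally, geometric thickness of multigraphs is ∃ℝ-complete for every fixed thickness $t\ge2$ (Theorem 16).

We reduce from stretchability of pseudoline arrangements. If each line is represented by one edge, then crossing lines must belong to different graphs, and many graphs are needed. We represent a line by a convex polygon instead. That convex sets can stand in for lines also underlies Schaefer's hardness proof for intersection graphs of convex sets [16]. Our contribution is a way to force convexity with two planar graphs that take turns along the polygon. Each polygon can then pass each crossing in whichever graph is free there.

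**Organization.** Section 2 fixes terminology and states the results we use. Section 3 constructs two triangulations from a pseudoline arrangement. Section 4 characterizes when they have an SGE and derives the consequences for complexity and coordinates. Section 5 treats geometric thickness. A star (★) means that the proof is deferred to the appendix.

## 2 Preliminaries

Section 2.1 concerns drawings of a single graph, Section 2.2 the problem we reduce from, and Section 2.3 drawings with several layers.

### 2.1 Drawings and Triangulations

Unless we speak of curves, a *drawing* is a straight-line drawing in which no vertex lies in the interior of an edge. It is *planar* if edges meet only in common endpoints. The *rotation system* of a planar drawing lists the edges around each vertex counterclockwise.

A *triangulation* is a simple planar graph with $N\ge4$ vertices and $3N-6$ edges. It is 3-connected, and all its faces are triangles.

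**Proposition 1** (Whitney [19])**.** *The rotation system of a 3-connected planar graph is the same in all planar embeddings, up to reversing it at all vertices.*

We check planarity with the following standard criterion.

**Lemma 2 (★).** *Fix a planar embedding of a triangulation $T$. Place the vertices so that every inner face becomes a non-degenerate triangle with the same orientation as in the embedding. Then the placement is a planar drawing of $T$.*

### 2.2 Pseudolines, Stretchability, and Order Types

A *simple arrangement* $\mathcal A$ consists of $n\ge2$ graphs of continuous functions $\mathbb R\to\mathbb R$, called *pseudolines*. Any two meet exactly once and cross there, and no three have a common point. We number them from top to bottom at the far left. Thus for $i<j$, pseudoline $j$ crosses pseudoline $i$ from below.

The *description* of $\mathcal A$ lists, for each pseudoline, the left-to-right order in which the others cross it. The arrangement is *stretchable* if some arrangement of non-vertical lines has the same description.

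**Proposition 3** (Mnëv [13], Shor [18]; see also [12])**.** *Deciding whether a simple arrangement is stretchable is ∃ℝ-complete.*

The *order type* of a labeled point set records the orientation of every triple.

**Proposition 4** (Goodman, Pollack and Sturmfels [9])**.** *There are a constant $c>0$ and, for arbitrarily large $n$, a set of $n$ points in general position with the following property. Every set of integer points with the same order type has a coordinate of absolute value at least $2^{2^{cn}}$.*

### 2.3 Simultaneous Graphs

We consider two graphs $G_r$ and $G_b$ on one vertex set. Their common edges are *black*. The other edges of $G_r$ are *red*, the other edges of $G_b$ are *blue*, and both kinds are called *colored*. In an SGE, the only crossings are between a red and a blue edge.

A multigraph has *geometric thickness* at most $t$ if it has a drawing whose edges can be split into $t$ *layers* such that no two edges of a layer share an interior point. Parallel edges are drawn as the same segment, so they lie in different layers.

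Both decision problems belong to ∃ℝ [4, 7]. One uses real variables for the coordinates and, for thickness, Boolean variables for the layers.

## 3 Two Triangulations for a Pseudoline Arrangement

Let $\mathcal A$ be a simple arrangement. We construct $G_r$ and $G_b$ together with a drawing by curves, which we call the *template*. We first replace each pseudoline by a ladder and then triangulate the ladders in two ways.

### 3.1 Ladders

Cut off the pseudolines at two vertical lines that enclose all crossings. Join the left end of pseudoline $1$ to the right end of pseudoline $n$ by a curve above the arrangement. Join the left end of $n$ to the right end of $1$ by a curve below it. This encloses a disk, which the pseudolines divide into *cells*. Thicken each pseudoline to a narrow *band*, so that two bands overlap in a *square* at their crossing.

Across each band we place *rungs* $0,\dots,m$ from left to right, where $m$ depends on the band. Rung $t$ joins a vertex $u_t$ on the upper side to a vertex $v_t$ on the lower side. We call the result a *ladder* and indicate its number by a superscript when needed. Ladder $i$ has the following rungs; see Figure 1.

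- The *end rungs* $0$ and $m$ are the two ends of the band. They are black.
- Each crossing with a pseudoline $j$ contributes a *block* of four consecutive rungs. The middle two are the *corner rungs*: they are the sides of the square through which the band enters and leaves it. The block is colored red, blue, blue, red if $i<j$, and blue, red, red, blue if $i>j$.
- One or two *spacers* lie before the first block, between consecutive blocks, and after the last block. We choose their number and colors so that two consecutive rungs have the same color only if they are the corner rungs of a block.

A rung that is neither an end rung nor a corner rung is *regular*, and so are its vertices.

```
rung    0    1    2    3    4    5    6    7    8    9   10   11   12   13
color  end   b    r    b    b    r    b    r    b    r    r    b    r   end
                 |____ block ____|             |____ block ____|

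red pieces    [0,2]  [2,5]  [5,7]  [7,9]  [10,12]  [12,13]
blue pieces   [0,1]  [1,3]  [4,6]  [6,8]  [8,11]   [11,13]
```
*Figure 1. A ladder with two crossings, and its pieces as defined in Section 3.2.*

The four vertices of a square are its *corners*, and they belong to both ladders. Let $i<j$, and let the corner rungs of their crossing be $p,p+1$ in ladder $i$ and $q,q+1$ in ladder $j$. Then

$$u^j_q=v^i_p,\qquad v^j_q=v^i_{p+1},\qquad u^j_{q+1}=u^i_p,\qquad v^j_{q+1}=u^i_{p+1};\tag{1}$$

see Figure 2.

```
               u'[q+2] o b b b b o v'[q+2]
                       |         |
    u[p-1] o---------- * r r r r * ----------o u[p+2]
           r           b         b           r
           r           b         b           r
    v[p-1] o---------- * r r r r * ----------o v[p+2]
                       |         |
               u'[q-1] o b b b b o v'[q-1]
```
*Figure 2. The blocks at a crossing. Ladder $i$ runs to the right and ladder $j$ (primed) runs upward. Stars are corners, and solid edges are black.*

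We add the following black edges.

1. Each ladder gets the *side edges* $u_tu_{t+1}$ and $v_tv_{t+1}$, unless $t$ and $t+1$ are the corner rungs of a block. In that case the two pairs are already rungs of the other ladder.
2. Along the boundary of the disk, consecutive band ends are joined by an edge. Together with the end rungs, these edges form a cycle consisting of a *left path*, a *bottom edge*, a *right path* and a *top edge*.
3. Each cell, with the bands removed, is now bounded by a black cycle. We put a *hub* inside it and join the hub to all vertices of that cycle.
4. We surround the disk by a triangle $z_1z_2z_3$. We join $z_1$ to the left path and to the lowest vertex of the right path, $z_2$ to the right path, and $z_3$ to both ends of the top edge.

Everything outside the bands is now divided into black triangles.

### 3.2 Pieces

For the next definition, regard the end rungs as both red and blue. Let $s<t$ be two successive red rungs of a ladder that are not the two corner rungs of a block. The part of the band between them is the *red piece* $[s,t]$. Blue pieces are defined in the same way.

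A piece has length $t-s=1$ only at an end of the ladder, and length $3$ exactly if it is a block. All other pieces have length $2$. We triangulate each piece by the following *diagonals*, which get the color of the piece.

| length of $[s,t]$ | diagonals |
|---|---|
| 1 | $v_su_t$ |
| 2 | $u_su_t,\ v_sv_t,\ u_sv_t$ |
| 3 | $u_su_t,\ v_sv_t,\ u_sv_t,\ u_su_{s+2},\ v_sv_{s+2}$ |

The resulting triangles are the *piece triangles*. The graph $G_r$ consists of the black and red edges, and $G_b$ of the black and blue edges.

Two features of the pieces will matter.

- If rung $t$ is regular, then $[t-1,t+1]$ is a piece of the *other* color. Its triangles $u_{t-1}u_tu_{t+1}$ and $v_{t-1}v_tv_{t+1}$ are the *ears* of $u_t$ and $v_t$.
- In a block $[s,s+3]$, the diagonals $u_su_{s+3}$ and $v_sv_{s+3}$ are the upper and lower *long edge*. They have the same color as the rungs $s$ and $s+3$.

**Lemma 5.** *The graphs $G_r$ and $G_b$ are triangulations on the same $O(n^2)$ vertices and can be computed in polynomial time. Their common edges are exactly the black edges, and the template is a SEFE.*

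*Proof.* The red pieces of a ladder cover its band, except for the squares at which its corner rungs are red. Each such square lies in a red block of the other ladder. So the red pieces tile the union of the bands, and the template draws $G_r$ without crossings and with triangular faces only. The same holds for $G_b$.

It remains to check that no two vertices are joined twice, in the same or in different colors. A diagonal joins the first rung of its piece to a later rung, and it is not a side edge. Two pieces of a ladder have the same first rung only if they are $[0,1]$ and $[0,2]$, and these have different diagonals. Two ladders share only the four corners of one square, and no diagonal joins two corners. The edges in items 2–4 are clearly distinct from each other and from the edges of the ladders.

Finally, each ladder has $O(n)$ rungs and there are $O(n^2)$ cells. ∎

## 4 Simultaneous Geometric Embeddings

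Section 4.1 shows that straightening the template is equivalent to straightening $\mathcal A$. Section 4.2 draws the consequences.

### 4.1 Characterization

**Theorem 6.** *The graphs $G_r$ and $G_b$ have an SGE if and only if $\mathcal A$ is stretchable.*

For the first direction, we draw each ladder on the boundary of a thin convex region.

**Lemma 7.** *If $\mathcal A$ is stretchable, then $G_r$ and $G_b$ have an SGE.*

*Proof.* Let the lines $y=f_i(x)$ realize $\mathcal A$. After scaling the axes, all crossings satisfy $|x|<1$, and $|f_i|<1/100$ on $[-1,1]$. Cut off the lines at $x=\pm1$ and use segments as the curves above and below. The cells are then convex polygons, arranged as in the template. Put each hub in the interior of its cell, and let $z_1=(-3,-2)$, $z_2=(3,-2)$ and $z_3=(0,5)$.

For small $\varepsilon>0$ consider the convex regions

$$L_i=\{(x,y): |x|\le1,\ |y-f_i(x)|\le\varepsilon(2-x^2)\}.$$

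We put the upper vertices of ladder $i$ on the upper arc of $L_i$ and its lower vertices on the lower arc. The end rungs get abscissae $\pm1$. The regular rungs get distinct abscissae, independent of $\varepsilon$, that are ordered among each other and among the crossings as in the template.

Each corner goes to an intersection of the two arcs that it belongs to by (1). To see that this works, let $i<j$ cross at abscissa $\xi$, so that $f_j-f_i$ is increasing and vanishes at $\xi$.

- The two upper arcs meet at abscissa $\xi$, and so do the two lower arcs.
- The lower arc of $L_i$ meets the upper arc of $L_j$ where $f_j-f_i=-2\varepsilon(2-x^2)$. This happens slightly to the left of $\xi$.
- The upper arc of $L_i$ meets the lower arc of $L_j$ slightly to the right of $\xi$.

These positions agree with the order that (1) prescribes on all four arcs, and they tend to the crossing as $\varepsilon\to0$. So for small $\varepsilon$, the vertices $v_0,\dots,v_m,u_m,\dots,u_0$ of each ladder are in strictly convex position, in this counterclockwise order.

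We now check the orientations of the inner faces.

- A piece triangle has all its vertices in one ladder, so it is oriented as in the template.
- A triangle at a hub consists of the hub and an edge of the surrounding cycle. As $\varepsilon\to0$, this edge tends to a non-degenerate segment on the boundary of the convex cell, traversed in the correct direction. So the triangle is oriented correctly for small $\varepsilon$.
- The left and right paths lie in the correct order on the lines $x=-1$ and $x=1$. Hence their edges form correctly oriented triangles with $z_1$ and $z_2$, respectively.
- The five remaining triangles consist of vertices $z_h$ and vertices close to $(\pm1,0)$. Their orientations can be read off from the coordinates.

By Lemma 2, both drawings are planar. ∎

For the other direction, fix an SGE of $G_r$ and $G_b$. We first recover the embeddings of the template. Then we show that each ladder is convex and that the ladders cross as intended.

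**Lemma 8.** *After possibly reflecting the SGE, both graphs have the rotation systems of the template, and every piece triangle is a bounded face of its graph.*

*Proof.* By Proposition 1, each graph has the rotation system of the template or its reverse. A hub has at least three edges and all of them are black, so the same alternative holds for both graphs. We reflect if necessary.

The outer triangle of a drawn triangulation bounds the convex hull of its vertices. Thus $G_r$ and $G_b$ have the same outer triangle, and its edges are black. Every piece triangle contains a diagonal, so it is not the outer face. ∎

For ladder $i$, let $K_i$ be the closed polygon that visits the regular lower vertices from left to right and then the regular upper vertices from right to left. Its sides are black side edges, long edges, and the rungs $1$ and $m-1$.

**Lemma 9.** *Each $K_i$ is a convex polygon, traversed counterclockwise, with all angles less than $\pi$.*

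*Proof.* Let $w$ be a regular vertex, say on a red rung. Its ear is a bounded face of $G_b$. So the two black side edges at $w$ enclose an angle less than $\pi$ on the side of the band. Both edges also belong to $G_r$. By Lemma 8, all red edges at $w$ therefore lie inside this angle, in the order of the template.

The rung at $w$ is red, and so is any long edge at $w$. Consequently the following edges, as far as they exist, appear in this order within an angle less than $\pi$:

- the side of $K_i$ from $w$ to the previous regular rung,
- the rung at $w$,
- the side of $K_i$ from $w$ to the next regular rung.

The same holds with the colors exchanged.

Now let $s<t$ be successive regular rungs. By the above, the closed polygon $v_sv_tu_tu_s$ turns strictly left at each of its four vertices. Its total turning is a positive multiple of $2\pi$ and less than $4\pi$, so it equals $2\pi$. Hence the polygon is a counterclockwise convex quadrilateral.

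We glue these quadrilaterals together from left to right. In each step, two counterclockwise convex polygons share a rung, which they traverse in opposite directions. They thus lie on opposite sides of it. At each end of the rung, their angles sum to less than $\pi$, again by the above. So their union is convex with all angles less than $\pi$. The final union is $K_i$. ∎

**Lemma 10.** *Consider the blocks of ladders $i$ and $j$ at their crossing, where either index may be the smaller one. Let $e$ be a long edge of ladder $j$, let $w$ be an endpoint of $e$, and let $g$ be the corner rung of ladder $j$ next to the rung of $w$. By (1), $g$ lies on the upper or lower side of ladder $i$. Let $f$ be the long edge of ladder $i$ on that side.*

*Then $e$ crosses $f$, and $w$ lies strictly on the side of the line through $f$ that does not contain $K_i$.*

*Proof.* Say $e$ is blue. We follow $e$ from $w$ through the drawing of $G_r$. It passes through no vertex and crosses no black edge.

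The ear of $w$ belongs to a red piece $H$ of length $2$. By Lemma 8, $H$ is drawn as a hexagon with no vertex inside. Its boundary consists of four black side edges, the rung $g$, and a spacer $g'$.

The edge $e$ starts inside the ear, and its other endpoint is not a vertex of $H$. So it leaves $H$ through $g$ or $g'$. Now $e$ is a side of $K_j$, and the ends of $g'$ are two other vertices of $K_j$. By Lemma 9, $e$ does not meet $g'$. Hence it leaves $H$ through $g$.

On the other side of $g$ lies the red block of ladder $i$. More precisely, $e$ enters the quadrilateral $D$ that $f$ cuts off from this block. This quadrilateral is the union of two bounded faces, and it is bounded by $g$, two black side edges, and $f$. The edge $e$ does not end at a vertex of $D$, and as a segment it cannot cross $g$ again. So it leaves $D$ through $f$.

The face that $e$ enters after crossing $f$ has a vertex of $K_i$ as its third vertex. Thus $e$ passes to the side of $f$ that contains $K_i$, and $w$ lies on the other side. ∎

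**Lemma 11.** *If $G_r$ and $G_b$ have an SGE, then $\mathcal A$ is stretchable.*

*Proof.* Let $\ell_i$ be the line directed from the midpoint of rung $1$ of ladder $i$ to the midpoint of its rung $m-1$. Both rungs are sides of $K_i$. By Lemma 9, the upper vertices of $K_i$ lie strictly to the left of $\ell_i$ and the lower vertices strictly to the right. Moreover, $\ell_i$ crosses the regular rungs in their order.

Let $i<j$, with $p$ and $q$ as in (1). Let $e$ be a long edge of ladder $j$, directed from rung $q-1$ to rung $q+2$. We apply Lemma 10 to both endpoints of $e$. It shows that $e$ crosses the lower long edge of ladder $i$ at a point $a$ and the upper long edge at a point $a'$. At $a$, the edge $e$ enters a half-plane that contains $K_i$, so $a$ precedes $a'$ on $e$. The point $a$ is to the right of $\ell_i$ and $a'$ is to its left. Hence $e$ starts to the right of $\ell_i$ and ends to its left.

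This holds for both long edges of ladder $j$. So rung $q-1$ lies entirely to the right of $\ell_i$, and rung $q+2$ entirely to its left. Therefore $\ell_j$ crosses $\ell_i$ from right to left, at a point between these two rungs. The same argument with the ladders exchanged shows that this point lies between the rungs $p-1$ and $p+2$ of ladder $i$.

Different blocks of a ladder occupy disjoint parts of its line. So the crossings along each $\ell_i$ are distinct and occur in the order given by $\mathcal A$.

Let $d_i$ be the direction vector of $\ell_i$. We have shown that $\det(d_i,d_j)>0$ for $i<j$. In particular, every $d_i$ is a non-negative combination of $d_1$ and $d_n$. Apply the linear map that sends $d_1$ to $(1,-1)$ and $d_n$ to $(1,1)$, which preserves orientation. Afterwards all lines are directed to the right, and their slopes increase with $i$. They have the same description as $\mathcal A$. ∎

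Lemmas 7 and 11 together prove Theorem 6.

### 4.2 Complexity and Size of Coordinates

**Theorem 12.** *Deciding whether two graphs have a simultaneous geometric embedding is ∃ℝ-complete. This holds even if both graphs are triangulations and a SEFE of them is part of the input.*

*Proof.* The problem is in ∃ℝ. Hardness follows from Proposition 3, Lemma 5 and Theorem 6. ∎

Repeating one of the graphs gives the same result for every fixed $k\ge2$.

The lines in Lemma 11 are obtained from the drawing by a few arithmetic operations each. This lets us transfer lower bounds on coordinates.

**Corollary 13.** *For infinitely many $N$ there are two $N$-vertex triangulations that have an SGE, but such that every SGE on the grid $\{0,\dots,M\}^2$ satisfies $M\ge2^{2^{\Omega(\sqrt N)}}$.*

*Proof.* Take the points $(a_i,b_i)$ of Proposition 4, rotated and numbered so that $a_1<\dots<a_n$. The lines $y=a_ix-b_i$ form a simple arrangement $\mathcal A$. For $i<j<k$, the orientation of the points $i,j,k$ is determined by whether line $i$ meets line $j$ or line $k$ first. So any line arrangement with the same description yields a point set with the same order type.

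The graphs constructed from $\mathcal A$ have $N=O(n^2)$ vertices, and they have an SGE by Theorem 6. Consider an SGE on $\{0,\dots,M\}^2$. The proof of Lemma 11 produces lines whose slopes and intercepts are fractions with numerators and denominators of size $M^{O(1)}$. Clearing all denominators gives a realization of the order type with integer coordinates of size $M^{O(n)}$. Hence $M^{O(n)}\ge2^{2^{cn}}$, and the bound follows. ∎

## 5 Geometric Thickness of Multigraphs

For geometric thickness the colors are no longer prescribed. We show that the union of $G_r$ and $G_b$ determines them, because it has no unintended triangles that could serve as faces.

**Lemma 14 (★).** *Every 3-cycle of $G_r\cup G_b$ that contains a colored edge and no hub is a piece triangle.*

**Lemma 15.** *Let $T$ be a triangulation on the same vertices that contains all black edges and only edges of $G_r\cup G_b$. Then $T=G_r$ or $T=G_b$.*

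*Proof.* A hub and its neighbors span a black wheel, and the hub has no other edges. A wheel is 3-connected. By Proposition 1, the faces of $T$ at a hub are therefore the triangles of its wheel, and they contain no colored edge.

Since $T$ has as many edges as $G_r$, it contains a colored edge $e$, say a red one. The two faces of $T$ at $e$ contain no hub, so they are piece triangles by Lemma 14. They contain a red edge, so they are the two faces of $G_r$ at $e$. In particular, $T$ contains all edges of these two faces.

The red piece triangles are connected to each other across red edges. Indeed, the triangles of a piece are connected across its diagonals. Successive pieces of a ladder either share a red rung or both border the red block of another ladder. Finally, at the crossing of any two ladders, the red block of one borders red pieces of the other.

Repeating the argument for $e$ along these connections shows that $T$ contains every red edge. Hence $T=G_r$. ∎

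**Theorem 16.** *For every fixed $t\ge2$, deciding whether a multigraph has geometric thickness at most $t$ is ∃ℝ-complete.*

*Proof.* The problem is in ∃ℝ. For hardness, form a multigraph on the $N$ common vertices from $t-1$ copies of the edges of $G_r$ and one copy of the edges of $G_b$. An SGE of $G_r$ and $G_b$ gives a drawing of this multigraph with $t$ layers.

Conversely, consider a drawing with $t$ layers. Each layer is a simple planar graph and there are $t(3N-6)$ edges in total, so each layer is a triangulation. A black edge has multiplicity $t$, so it occurs in every layer. By Lemma 15, every layer equals $G_r$ or $G_b$. Both occur, because there are red and blue edges. The drawing is thus an SGE of $G_r$ and $G_b$, and the claim follows from Proposition 3 and Theorem 6. ∎

## 6 Conclusion

We have shown that simultaneous geometric embedding and geometric thickness of multigraphs are ∃ℝ-complete as soon as there are two layers. The reduction rests on three facts: 1) a triangular face of one graph bounds an angle in the other graph, 2) alternating such faces makes a ladder convex, and 3) convex ladders that cross as prescribed contain a line arrangement with the prescribed description. For unit intervals, a simple obstruction decides whether a combinatorial solution can be made metric [14]. In the plane, the corresponding question for two graphs is as hard as solving arbitrary systems of polynomial inequalities.

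**Future Work.** Our construction relies on shared edges. We do not know whether SGE is ∃ℝ-complete for two edge-disjoint graphs. For the same reason, Theorem 16 does not extend to simple graphs, where ∃ℝ-completeness of geometric thickness remains to be settled. It would also be interesting to know whether the exponent $\sqrt N$ in Corollary 13 can be raised to $N$.

## References

[1] P. Angelini, M. Geyer, M. Kaufmann, D. Neuwirth. On a tree and a path with no geometric simultaneous embedding. *J. Graph Algorithms Appl.* 16(1), 2012.

[2] T. Bläsius, S. G. Kobourov, I. Rutter. Simultaneous embedding of planar graphs. In *Handbook of Graph Drawing and Visualization*, CRC Press, 2013.

[3] P. Brass, E. Cenek, C. A. Duncan, A. Efrat, C. Erten, D. Ismailescu, S. G. Kobourov, A. Lubiw, J. S. B. Mitchell. On simultaneous planar graph embeddings. *Comput. Geom.* 36(2), 2007.

[4] J. Cardinal, V. Kusters. The complexity of simultaneous geometric graph embedding. *J. Graph Algorithms Appl.* 19(1), 2015.

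[5] S. Durocher, E. Gethner, D. Mondal. Thickness and colorability of geometric graphs. *Comput. Geom.* 56, 2016.

[6] A. Estrella-Balderrama, E. Gassner, M. Jünger, M. Percan, M. Schaefer, M. Schulz. Simultaneous geometric graph embeddings. In *Graph Drawing 2007*.

[7] H. Förster, P. Kindermann, T. Miltzow, I. Parada, S. Terziadis, B. Vogtenhuber. Geometric thickness of multigraphs is ∃ℝ-complete. In *LATIN 2024*; full version on arXiv.

[8] M. S. Floater. One-to-one piecewise linear mappings over triangulations. *Math. Comp.* 72, 2003.

[9] J. E. Goodman, R. Pollack, B. Sturmfels. Coordinate representation of order types requires exponential storage. In *STOC 1989*.

[10] K. R. Jampani, A. Lubiw. The simultaneous representation problem for chordal, comparability and permutation graphs. *J. Graph Algorithms Appl.* 16(2), 2012.

[11] J. Kynčl. Simple realizability of complete abstract topological graphs in P. *Discrete Comput. Geom.* 45(3), 2011.

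[12] J. Matoušek. Intersection graphs of segments and ∃ℝ. arXiv:1406.2636, 2014.

[13] N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In *Topology and Geometry: Rohlin Seminar*, Springer, 1988.

[14] I. Rutter, D. Strash, P. Stumpf, M. Vollmer. Simultaneous representation of proper and unit interval graphs. In *ESA 2019*; *Algorithmica*, 2025.

[15] I. Rutter, P. Stumpf. Simultaneous representation of interval graphs in the sunflower case. In *ESA 2023*.

[16] M. Schaefer. Complexity of some geometric and topological problems. In *Graph Drawing 2009*.

[17] M. Schaefer. On the complexity of some geometric problems with fixed parameters. *J. Graph Algorithms Appl.* 25(1), 2021.

[18] P. W. Shor. Stretchability of pseudolines is NP-hard. In *Applied Geometry and Discrete Mathematics*, AMS, 1991.

[19] H. Whitney. Congruent graphs and the connectivity of graphs. *Amer. J. Math.* 54, 1932.

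## A Omitted Proof from Section 2

Criteria of this kind are well known; compare [8]. We include the short argument.

*Proof of Lemma 2.* Orient all inner faces counterclockwise. Each inner edge is traversed once in each direction, so the boundaries of the inner faces sum to the outer cycle. For a point on no edge, the number of triangles containing it therefore equals the winding number of the outer cycle around it. This number is $1$ inside the outer triangle and $0$ outside.

Call the inner vertices and the relative interiors of the inner edges *elements*. The faces incident to an element cover a neighborhood of every point of its image. For an edge, this holds because its two triangles lie on opposite sides of it. For a vertex, it holds because its triangles wind around it at least once. So all elements are mapped into the interior of the outer triangle.

Suppose the images of two different elements share a point. No face is incident to both, because each face is mapped injectively. Then the points nearby are covered twice, a contradiction. ∎

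## B Omitted Proof from Section 5

*Proof of Lemma 14.* We first show that the cycle lies in one ladder. Let $e$ be a colored edge of the cycle, belonging to ladder $i$, and suppose that the third vertex $w$ is not in ladder $i$. Then both endpoints of $e$ have a neighbor outside ladder $i$ that is not a hub. So each of them is a corner or lies on an end rung. Because of the spacers, the only colored edges with this property are the sides of the squares. Hence $w$ belongs to the other ladder through that square, and this ladder contains the whole cycle.

*Case 1: all three vertices are on the same side of the ladder.* Say they are $u_s,u_r,u_t$ with $s<r<t$. Then $u_su_t$ is a diagonal, so $t-s\in\{2,3\}$.

If $t-s=2$, this diagonal cuts off the piece triangle $u_su_{s+1}u_{s+2}$. If $t-s=3$, then $[s,t]$ is a block. No piece starts at the first corner rung $s+1$, so $u_{s+1}u_{s+3}$ is not an edge. Hence $r=s+2$, and $u_su_{s+2}u_{s+3}$ is a piece triangle.

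*Case 2: some vertex $w$ of the cycle has both of its neighbors on the opposite side.* The edges between the two sides are the rungs and one diagonal in each piece. If the cycle uses the rung at $w$ and such a diagonal, it is one of the two triangles at that diagonal.

Otherwise $w$ is incident to two such diagonals. By the table in Section 3.2, this happens only for $w=u_1$, with neighbors $v_0$ and $v_3$, and for $w=v_{m-1}$, with neighbors $u_{m-3}$ and $u_m$. Neither pair is adjacent, because no block contains an end rung. ∎
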